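\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\Kf}{\mathsf{K4}}
\newcommand{\Sf}{\mathsf{S4}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\Dh}{\Diamond_h}
\newcommand{\Dv}{\Diamond_v}
\newcommand{\Bh}{\Box_h}
\newcommand{\Bv}{\Box_v}
\newcommand{\Rh}{\mathrel{R_h}}
\newcommand{\Rv}{\mathrel{R_v}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{Finite axiomatizability of expanding products of transitive modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} We settle the problem of finite axiomatizability for all 64 expanding products $(L_h\times L_v)^e$ whose components are among $\Kf$, $\Sf$, $\GL$, $\Grz$ and their linear extensions. Such a product is finitely axiomatizable iff either $L_h$ is $\Kf$ or $\Sf$, or $L_h$ is $\GL$ or $\Grz$ and $L_v$ is Noetherian. In twenty of these cases the usual expanding commutator is complete, and in the other four we supply the one axiom that it lacks. The remaining forty logics have no finite axiomatization. Our main tool is the method of choice functions that Olkhovikov devised for intuitionistic conditional logic.
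\end{quote}
\begin{quote}
{\bf Keywords.} products of modal logics, expanding domains, completeness, finite axiomatizability
\end{quote}

\section{Introduction}
This paper asks which expanding products of the standard transitive modal logics have a finite axiomatization. By the \textit{standard} logics we mean $\Kf$, $\Sf$, $\GL$, $\Grz$ and their linear extensions $\mathsf{K4.3}$, $\mathsf{S4.3}$, $\mathsf{GL.3}$, $\mathsf{Grz.3}$. The \textit{expanding product} $(L_h\times L_v)^e$ is the bimodal logic of the structures in which a frame for $L_h$, viewed as a flow of time, carries at each moment a frame for $L_v$, and the latter frames may gain new points as time passes. Structures of this kind underlie first-order modal logic with expanding domains, dynamic topological logic and intuitionistic modal logic.

Expanding products were introduced by A. Kurucz and M. Zakharyaschev \cite{kz}; see also \cite[Ch. 9]{book}. They come with a natural candidate axiomatization, the \textit{expanding commutator} $[L_h,L_v]^e$, which is known from these works to be complete when both components are in $\{\Kf,\Sf\}$. Whereas ordinary products of the standard logics are undecidable \cite{gkwz05}, D. Gabelaia et al.\ \cite{gkwz06} proved that many expanding products over finite time are decidable. Their argument is semantic, and it left open how these logics are to be axiomatized. The closest earlier work on this question is the recent paper \cite{cfjs} by S. Chopoghloo, D. Fern\'andez-Duque, J. Joosten and S. Santiago-Fern\'andez, who fix $L_v=\GL$ and obtain both completeness and incompleteness results for the commutator. We claim no priority for what our results say about the commutator itself in that case.

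However, the incompleteness of the commutator does not tell us whether some other finite set of axioms would do. We answer this question for every pair of standard logics. The table shows a finite axiomatization wherever one exists.
\begin{center}
\begin{tabular}{l|c|c}
$L_h\ \backslash\ L_v$ & $\GL$, $\Grz$, $\mathsf{GL.3}$, $\mathsf{Grz.3}$ & $\Kf$, $\Sf$, $\mathsf{K4.3}$, $\mathsf{S4.3}$\\ \hline
$\Kf$, $\Sf$ & commutator & commutator\\
$\GL$ & commutator & none\\
$\Grz$ & commutator $+$ \eqref{A} & none\\
any linear logic & none & none
\end{tabular}
\end{center}
The additional axiom is
\begin{equation}\label{A}\tag{A}
\Dv\Dh p\to\Dh(\Dv p\wedge\Bv(\Dh p\to p)).
\end{equation}

Our starting point is a construction by G. Olkhovikov \cite[Section 4.2]{olkhovikov}, who used it to embed a conditional logic into first-order intuitionistic logic. He unravels one relation of a canonical model into a tree, and shows that a step along the other relation, made at a single node, can be completed to a \textit{choice function} moving the whole tree. Finite sequences of choice functions then serve as the worlds of a Kripke sheaf. (For finite trees, the completion step is the lifting lemma of \cite{simpson}.) We use such sequences as moments of time. In the Noetherian cases they must be made to terminate, and \eqref{A} is what allows us to keep the root of the tree moving. The same construction enters the negative results, where it shows that certain finite frames validate an expanding product without being expanding frames themselves.

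Some other ingredients also have predecessors. Describing finite trees by formulas and combining them with Kruskal's theorem in a completeness proof is a technique of Fern\'andez-Duque \cite{fd12,fd26}. The clusters of Section \ref{sub:noeth} are in the spirit of his non-finite axiomatizability proof for dynamic topological logic \cite{fd14}. Ordinary products with a linear component, such as $\mathsf{K4.3}\times\mathsf{K}$, were shown not to be finitely axiomatizable in \cite{km}. Finally, \eqref{A} plays a role similar to that of the monadic Casari formula in \cite{bbi}.

We proceed as follows. Section \ref{S:prel} fixes the notation. Section \ref{S:products} defines the logics, develops the method of choice functions and proves the positive results. Section \ref{S:negative} proves the negative results and ends with the classification, which is discussed in Section \ref{S:conclusion}. One routine proof is postponed to an appendix.

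\section{Preliminaries}\label{S:prel}
We assume familiarity with normal modal logics and their canonical models \cite{cz}. We put $\Diamond^+\phi:=\phi\vee\Diamond\phi$ and $\Box^+\phi:=\phi\wedge\Box\phi$, and abbreviate `induction hypothesis' to IH.

If $aRb$, we say that $a$ \textit{sees} $b$. A relation $R$ is \textit{weakly connected} iff, of any two distinct successors of a point, one sees the other. It is \textit{Noetherian} iff there is no infinite sequence $a_0Ra_1R\ldots$ with $a_n\neq a_{n+1}$ for all $n$. The frames for $\Kf$ are the transitive ones, and those for $\Sf$ are the preorders. The frames for $\GL$ are the Noetherian strict partial orders, and those for $\Grz$ are the Noetherian preorders. The suffix $\mathsf{.3}$ adds weak connectedness. A standard logic is called \textit{reflexive}, \textit{Noetherian} or \textit{linear} iff all its frames are, respectively, reflexive, Noetherian or weakly connected. We will need the following theorems of $\GL$ and of $\Grz$, respectively:
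\begin{align}
\Diamond p&\to\Diamond(p\wedge\neg\Diamond p),\label{L}\tag{L}\\
\Diamond p&\to\Diamond(p\wedge\Box(\Diamond p\to p)).\label{G}\tag{G}
\end{align}

A \textit{tree} is a countable strict partial order $(T,<)$ with a least element, the \textit{root}, in which the predecessors of each node are linearly ordered. A \textit{subtree} is a subset containing the root, with the induced order. We use Kruskal's theorem \cite{kruskal} in the following form: if $T_0,T_1,\ldots$ are finite trees labelled from one finite set, then for some $i<j$ there is a map $T_i\to T_j$ preserving $<$, the labels and the root. (Preservation of the root is obtained by giving the roots special labels.)

\section{Expanding products and their commutators}\label{S:products}
\subsection{Language and semantics}
Formulas are built from propositional variables by Boolean connectives and the modalities $\Dh$ and $\Dv$, whose duals are $\Bh$ and $\Bv$. They are interpreted over frames $(W,R_h,R_v)$. By a \textit{logic} we mean a normal bimodal logic. Throughout, $L_h$ and $L_v$ are standard logics.

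\begin{definition}
Let $(X,R)$ be a frame for $L_h$, and let $(D_t,R_t)$ be a frame for $L_v$ for every $t\in X$. Suppose that $tRt'$ implies $D_t\subseteq D_{t'}$ and $R_t=R_{t'}\cap(D_t\times D_t)$. The \textit{e-frame} for $(L_h,L_v)$ given by these data has the points $(t,u)$ with $u\in D_t$, and the relations
\begin{align*}
(t,u)\Rh(t',u')&\Leftrightarrow tRt'\text{ and }u=u',\\
(t,u)\Rv(t',u')&\Leftrightarrow t=t'\text{ and }uR_tu'.
\end{align*}
We call $(X,R)$ its \textit{time} and the frames $(D_t,R_t)$ its \textit{fibres}. The logic $(L_h\times L_v)^e$ consists of the formulas valid on all e-frames for $(L_h,L_v)$.
\end{definition}

The commutator $[L_h,L_v]^e$ is the least logic containing $L_h$ for $\Dh$, $L_v$ for $\Dv$, and the axioms $\Dh\Bv p\to\Bv\Dh p$ and $\Dv\Dh p\to\Dh\Dv p$. These are Sahlqvist formulas, and they correspond to the following conditions:
\begin{align}
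w\Rh w'\ \&\ w\Rv x&\Rightarrow\exists x'(w'\Rv x'\ \&\ x\Rh x'),\label{c1}\tag{c1}\\
w\Rv x\Rh x'&\Rightarrow\exists w'(w\Rh w'\Rv x').\label{c2}\tag{c2}
\end{align}
A frame is \textit{confluent} iff both its relations are transitive and it satisfies \eqref{c1} and \eqref{c2}. Every e-frame is confluent, and $[L_h,L_v]^e\subseteq(L_h\times L_v)^e$.

The canonical model of any consistent logic containing $[L_h,L_v]^e$ is confluent, and each of its relations is reflexive or weakly connected whenever the corresponding component is reflexive or linear. In the Stone topology this model is a compact Hausdorff space with closed relations and clopen truth sets. The last statement also holds for a finite model with the discrete topology.

\subsection{Choice functions}\label{sub:choice}
In this subsection $L_h$ is one of $\Kf$, $\Sf$, $\GL$, $\Grz$. If $L_v$ is linear, then only linear orders are admitted as trees. We fix a finite set $\Sigma$ of formulas closed under subformulas, and a model $\M$, finite or canonical, on a confluent frame $(W,R_h,R_v)$. We assume that $R_h$ is reflexive if $L_h$ is, that $R_v$ is reflexive if $L_v$ is, and that $R_v$ is weakly connected if $L_v$ is linear.

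\begin{definition}
A \textit{state} is a pair $s=(T,f)$, where $T$ is a tree and $f:T\to W$ is such that $u<u'$ implies $f(u)\Rv f(u')$. We write $r(s)$ for the image of the root. A \textit{choice function} for $s$ is a map $g$ such that $(T,g)$ is a state and $f(u)\Rh g(u)$ for all $u\in T$.

Let $s'=(T',f')$ be a state such that $T$ is a subtree of $T'$. Then $s'$ \textit{extends} $s$ iff $f\subseteq f'$. We write $s\prec s'$ iff $r(s)\Rh r(s')$ and, for all $u\in T$ and $\Dh\psi\in\Sigma$,
\[
f'(u)\models\Dh^+\psi\ \Rightarrow\ f(u)\models\Dh\psi.
\]
\end{definition}
The relation $\prec$ is transitive. If $g$ is a choice function for $s$, then $s\prec s'$ for every extension $s'$ of $(T,g)$. The next lemma adapts the basic step of \cite{olkhovikov} to our trees.

\begin{lemma}\label{L:lift}
If $(T,f)$ is a state, $u\in T$ and $f(u)\Rh w$, then there is a choice function $g$ for $(T,f)$ with $g(u)=w$.
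\end{lemma}
\begin{proof}
Assume first that $T$ is finite, and put $g(u):=w$. We define $g$ along the path from $u$ down to the root. If $x$ is the parent of $y$ and $g(y)$ is defined, then $f(x)\Rv f(y)\Rh g(y)$, so \eqref{c2} yields a $g(x)$ with $f(x)\Rh g(x)\Rv g(y)$. The other nodes are treated in order of height. If $x$ is the parent of $y$ and $g(x)$ is defined, then \eqref{c1} yields a $g(y)$ with $g(x)\Rv g(y)$ and $f(y)\Rh g(y)$. Since $R_v$ is transitive, $(T,g)$ is a state.

Now let $T$ be arbitrary. For each finite subtree containing $u$, the maps that meet our requirements on this subtree form a nonempty closed subset of the compact space $W^T$. These sets have the finite intersection property, so they have a common element.
\end{proof}

\begin{definition}
Let $s=(T,f)$ be a state and let $u\in T$.
\begin{itemize}
\item The pair $(u,\psi)$ is a \textit{vertical defect} iff $\Dv\psi\in\Sigma$ is true at $f(u)$, but $\psi$ is false at $f(u')$ for all $u'>u$ and, if $L_v$ is reflexive, also at $f(u)$. A state without vertical defects is \textit{saturated}.
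\item The pair $(u,\psi)$ is a \textit{horizontal defect} iff $\Dh\psi\in\Sigma$ is true at $f(u)$ and, if $L_h$ is reflexive, $\psi$ is false at $f(u)$. A \textit{repair} of this defect is a saturated state $s'=(T',f')$ with $s\prec s'$ and $f'(u)\models\psi$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:sat}
The following statements hold:
\begin{enumerate}
\item Every state has a saturated extension.
\item If $L_v$ is Noetherian and $\M$ is the canonical model of a logic containing $[L_h,L_v]^e$, then every finite state has a finite saturated extension.
\end{enumerate}
\end{lemma}
\begin{proof}
(Part 1) To remove a vertical defect $(u,\psi)$, choose a $w$ with $f(u)\Rv w\models\psi$ and add a new node with the image $w$. If $L_v$ is not linear, the new node is maximal, and its predecessors are the nodes $z\leq u$.

If $L_v$ is linear, then for every $z>u$ we have $f(z)\neq w$, because $\psi$ is false at $f(z)$. Hence $f(z)\Rv w$ or $w\Rv f(z)$. The nodes $z\leq u$, together with those $z>u$ for which $f(z)\Rv w$, form an initial segment of $T$. We insert the new node immediately after this segment.

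In both cases we obtain a state. A defect that has been removed never returns. So a sequence of at most $\omega$ such steps, scheduled so that every pair is eventually considered, produces a saturated extension.

(Part 2) By \eqref{L} or \eqref{G}, we may choose $w$ so that it satisfies $\psi\wedge\neg\Dv\psi$ if $L_v$ is not reflexive, and $\psi\wedge\Bv(\Dv\psi\to\psi)$ if it is. Suppose that a node $u_1$ has been added in this way for $\psi$. From then on, $(u,\psi)$ is not a defect for any $u$ comparable with $u_1$: if $u<u_1$, then $u_1$ is a witness, and if $u\geq u_1$, this follows from the choice of $w$. Consequently, no two nodes added for the same $\psi$ are comparable, and every chain contains at most $|\Sigma|$ new nodes. Each node causes at most $|\Sigma|$ additions, all of them above it. Hence the process stops.
\end{proof}

By Lemmas \ref{L:lift} and \ref{L:sat}, every horizontal defect has a repair. We now assemble repairs into an e-frame. Sequences of repairs take the place of the global sequences of \cite{olkhovikov}.

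\begin{lemma}\label{L:assembly}
Let $S$ be a class of saturated states. For every horizontal defect of every $s\in S$, let one repair $s'\in S$ be selected, and write $s\leadsto s'$ in this case. Assume that:
\begin{enumerate}
\item if $L_h$ is Noetherian, then there is no infinite $\leadsto$-path;
\item if $L_v$ is Noetherian, then all states in $S$ are finite.
\end{enumerate}
Then, for every $s_0\in S$, each formula of $\Sigma$ that is true at $r(s_0)$ is satisfiable on an e-frame for $(L_h,L_v)$.
\end{lemma}
\begin{proof}
The moments of time are the finite paths $s_0\leadsto s_1\leadsto\ldots\leadsto s_n$. They are ordered by extension if $L_h$ is reflexive, and by proper extension otherwise. If a path $t$ ends in $(T,f)$, then the fibre at $t$ is $(T,\leq)$ for a reflexive $L_v$, and $(T,<)$ otherwise. By our assumptions, this is an e-frame for $(L_h,L_v)$. Make a variable true at $(t,u)$ iff it is true at $f(u)$. We show, by induction on $\phi\in\Sigma$, that $(t,u)\models\phi$ iff $f(u)\models\phi$. Only the modal cases need an argument.

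\textit{Case 1}. $\phi=\Dv\psi$. A witness $(t,u')$ for $(t,u)\models\phi$ satisfies $f(u)\Rv f(u')$, so IH gives $f(u)\models\phi$. The converse follows from saturation and IH.

\textit{Case 2}. $\phi=\Dh\psi$. Suppose that $(t',u)$ is a witness for $(t,u)\models\phi$. If $t'=t$, then $R_h$ is reflexive and IH applies. Otherwise the last states of $t$ and $t'$ are related by $\prec$, and IH again gives $f(u)\models\phi$. Conversely, let $f(u)\models\phi$. If $(u,\psi)$ is not a horizontal defect, then $(t,u)$ is its own witness. If it is one, we obtain a witness by appending the selected repair to $t$.
\end{proof}

Our first application will be needed in Section \ref{sub:noeth}.

\begin{proposition}\label{P:finite}
Let $\mathcal{F}$ be a finite confluent frame in which $R_h$ is irreflexive and $R_v$ is reflexive and weakly connected. Then $\mathcal{F}$ validates $(\GL\times\mathsf{S4.3})^e$. The frame $\mathcal{F}^+$, obtained by taking the reflexive closure of $R_h$, validates $(\Grz\times\mathsf{S4.3})^e$.
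\end{proposition}
\begin{proof}
Note that $\mathcal{F}^+$ is also confluent. Suppose that $\phi$ is true at a point $w$ of a model $\M$ on $\mathcal{F}$ or $\mathcal{F}^+$. Let $L_h$ be $\GL$ or $\Grz$ accordingly, let $L_v:=\mathsf{S4.3}$, and let $\Sigma$ be the set of subformulas of $\phi$. In both cases, a horizontal defect $(u,\psi)$ has a witness that $f(u)$ sees in $\mathcal{F}$ itself. So we can repair it by applying Lemma \ref{L:lift} in $\mathcal{F}$ and saturating the result. Each such repair moves the image of the root along a finite strict partial order, so there is no infinite $\leadsto$-path. Apply Lemma \ref{L:assembly} to a saturated extension of the one-node state at $w$. It follows that $\phi$ is satisfiable on an e-frame for $(L_h,L_v)$.
\end{proof}

\subsection{Axiomatization}
Let $\Lambda$ be the logic $[L_h,L_v]^e$, extended by \eqref{A} in case $L_h=\Grz$.

\begin{lemma}\label{L:A}
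The formula \eqref{A} belongs to $(\Grz\times L_v)^e$. If $L_v$ is Noetherian, it does not belong to $[\Grz,L_v]^e$.
\end{lemma}
\begin{proof}
Let $(t,u)\models\Dv\Dh p$. Then $(t',u)\models\Dv p$ for some successor $t'$ of $t$. Since time is Noetherian, we may take $t'$ maximal with this property. Suppose that $uR_{t'}u'$, $t'Rt''$ and $(t'',u')\models p$. Then $(t'',u)\models\Dv p$, whence $t''=t'$. Thus $(t',u)\models\Bv(\Dh p\to p)$.

For the second claim, consider the general frame on $\omega$ whose admissible sets are the finite and the cofinite ones. Let $R_h$ be $\leq$, and let $R_v$ be $\geq$ or $>$, according as $L_v$ is reflexive or not. This frame is confluent, and $(\omega,R_v)$ is a frame for $L_v$. It also validates $\Grz$ for $\Dh$, because every nonempty admissible set has a greatest element or contains a final segment. Now let $p$ be false at $0$ only. Then $1\models\Dv\Dh p$. But every point satisfying $\Dv p$ vertically sees $0$, where $\Dh p\to p$ fails.
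\end{proof}

For the next two lemmas, assume that $L_h\in\{\GL,\Grz\}$, that $L_v$ is Noetherian, and that $\M$ is the canonical model of $\Lambda$. A \textit{copy} of a state $(T,f)$ is a state $(T,g)$ such that $f(u)$ and $g(u)$ agree on $\Sigma$ for every $u\in T$. Copies of saturated states are saturated.

Let $s=(T,f)$ be finite. For $u\in T$, let $\chi_u$ be the conjunction of the members of $\Sigma$ that are true at $f(u)$ and of the negations of the other members. Put
\[
\delta_u:=\chi_u\wedge\bigwedge\{\Dv\delta_c\mid c\text{ is a child of }u\},
\]
and let $\delta(s)$ be this formula for the root. Then $w\models\delta(s)$ iff $w=r(s')$ for some copy $s'$ of $s$. We call $s$ \textit{final} iff $\Dh^+\delta(s)$ fails at every $R_h$-successor of $r(s)$, with the exception of $r(s)$ itself in case $L_h=\Grz$.

\begin{lemma}\label{L:final}
Every finite state $s$ has a final copy $s^*$ such that $r(s^*)=r(s)$ or $r(s)\Rh r(s^*)$.
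\end{lemma}
\begin{proof}
Write $\delta$ for $\delta(s)$; this formula is the same for all copies of $s$. For $\GL$, either $r(s)\models\neg\Dh\delta$, or \eqref{L} yields a successor satisfying $\delta\wedge\neg\Dh\delta$. We take a copy of $s$ at the point so obtained.

For $\Grz$, compactness and Zorn's lemma yield a maximal point in the sense of \cite{fine}: an $R_h$-successor $w$ of $r(s)$ that satisfies $\delta$ and is seen by each of its $R_h$-successors satisfying $\delta$. Suppose that $w\Rh w'\models\Dh^+\delta$ and $w'\neq w$. Then $w'\Rh w$. Choose a formula $\xi$ that implies $\delta$, is true at $w$, and is false at $w'$. By \eqref{G}, $w$ sees a point $z$ satisfying $\xi\wedge\Bh(\Dh\xi\to\xi)$. Then $z\Rh w$, and so $z\Rh w'$. Since $w'\models\Dh\xi$, we get $w'\models\xi$, a contradiction. Hence a copy of $s$ at $w$ is final.
\end{proof}

\begin{lemma}\label{L:progress}
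Every horizontal defect of a finite final state $s=(T,f)$ has a finite final repair $s'$ such that $r(s')\not\models\Dh^+\delta(s)$.
\end{lemma}
\begin{proof}
Let $(u,\psi)$ be the defect. It suffices to find a finite repair $s'$ with $r(s')\not\models\Dh^+\delta(s)$, for the final copy given by Lemma \ref{L:final} is then also a repair with this property. For $\GL$, every finite repair will do, and one exists by Lemmas \ref{L:lift} and \ref{L:sat}.2.

For $\Grz$, we need a repair with $r(s')\neq r(s)$. For $x\in T$, put
\begin{align*}
\alpha_x&:=\bigwedge\{\neg\Dh^+\xi\mid\Dh\xi\in\Sigma,\ f(x)\not\models\Dh\xi\},\\
\beta_x&:=\alpha_x\wedge\bigwedge\{\Dv\beta_c\mid c\text{ is a child of }x\}.
\end{align*}
If $g$ is a choice function for $s$, then $g(x)\models\alpha_x$ for all $x$, and hence $g(x)\models\beta_x$ for all $x$. By Lemma \ref{L:lift}, it follows that
\begin{equation}\label{E:beta}
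f(x)\models\Bh\beta_x\qquad\text{for all }x\in T.
\end{equation}
Let $u_0<\ldots<u_n=u$ be the path from the root to $u$. Define
\[
\gamma_n:=\beta_{u_n}\wedge\psi,\qquad
\gamma_i:=\beta_{u_i}\wedge\Dv\gamma_{i+1}\wedge\Bv(\Dh\gamma_{i+1}\to\gamma_{i+1})\quad(i<n).
\]

\textit{Claim}. For all $i\leq n$, we have $f(u_i)\models\Dh\gamma_i\wedge\neg\gamma_i$.

For $i=n$, this follows from \eqref{E:beta} and the definition of a defect. Assume the Claim for $i+1$. Since $f(u_i)\Rv f(u_{i+1})$, the last conjunct of $\gamma_i$ fails at $f(u_i)$, and $f(u_i)\models\Dv\Dh\gamma_{i+1}$. Now \eqref{A} and \eqref{E:beta} give $f(u_i)\models\Dh\gamma_i$. This proves the Claim.

We can therefore choose $w_0\Rv\ldots\Rv w_n$ with $r(s)\Rh w_0$ and $w_i\models\gamma_i$ for all $i$. The Claim also shows that $w_0\neq r(s)$. Put $g(u_i):=w_i$, and define $g$ on the other nodes in order of height: if $c$ is a child of $x$ and $g(x)\models\beta_x$, let $g(c)$ be an $R_v$-successor of $g(x)$ satisfying $\beta_c$. Then $g(x)\models\alpha_x$ for all $x\in T$, so that $s\prec(T,g)$. Moreover, $g(u)\models\psi$. A finite saturated extension of $(T,g)$ is the required repair.
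\end{proof}

\begin{theorem}\label{T:positive}
Suppose that $L_h\in\{\Kf,\Sf\}$, or that $L_h\in\{\GL,\Grz\}$ and $L_v$ is Noetherian. Then $(L_h\times L_v)^e=\Lambda$. In the second case, $\Lambda$ is also the logic of the finite e-frames for $(L_h,L_v)$.
\end{theorem}
\begin{proof}
Soundness follows from Lemma \ref{L:A}. For completeness, let $\phi$ be $\Lambda$-consistent, let $\Sigma$ be the set of its subformulas, and let $\M$ be the canonical model of $\Lambda$. By Lemma \ref{L:sat}, there is a saturated state $s_0$ with $r(s_0)\models\phi$, which is finite if $L_v$ is Noetherian.

\textit{Case 1}. $L_h\in\{\Kf,\Sf\}$. Let $S$ consist of all saturated states, or of all finite ones if $L_v$ is Noetherian. Lemmas \ref{L:lift} and \ref{L:sat} provide repairs in $S$, and Lemma \ref{L:assembly} applies.

\textit{Case 2}. $L_h\in\{\GL,\Grz\}$. Let $S$ consist of the finite final saturated states. By Lemma \ref{L:final}, we may assume that $s_0\in S$. Select the repairs by Lemma \ref{L:progress}, and suppose that there is an infinite path $s_1\leadsto s_2\leadsto\ldots$, where $s_i=(T_i,f_i)$. Since $\Dh^+\delta(s_i)$ fails at $r(s_{i+1})$, the formula $\delta(s_i)$ fails at $r(s_j)$ for all $j>i$.

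Label each $u\in T_i$ by the set of members of $\Sigma$ true at $f_i(u)$. By Kruskal's theorem, for some $i<j$ there is a map $e:T_i\to T_j$ preserving the order, the labels and the root. But then $u\mapsto f_j(e(u))$ defines a copy of $s_i$ at $r(s_j)$, a contradiction. So Lemma \ref{L:assembly} applies. Every state in $S$ has finitely many defects, so the resulting e-frame is finite by K\H{o}nig's lemma.
\end{proof}

\section{Logics without a finite axiomatization}\label{S:negative}
\subsection{A criterion}
Both negative results have the same pattern. We put $k$ new points in front of a model, in such a way that they cannot belong to one moment of time, although any $k-1$ of them can. A short axiom is unable to tell all the new points apart, and so it overlooks the obstruction.

Let $\M$ be a model with the set of points $W$. A \textit{prefix} for $\M$ consists of a finite set $Y$ disjoint from $W$, a relation $R_Y$ on $Y$, and a set $F(y)\subseteq W$ for each $y\in Y$. To \textit{attach} it to the frame of $\M$, we add the points of $Y$, add $R_Y$ to $R_v$, and let each $y\in Y$ horizontally see the points of $F(y)$. If $L_h$ is reflexive, we also let $y$ horizontally see itself. Note that $\M$ remains a generated submodel. Given a set $\Theta$ of formulas, the \textit{content} of $F\subseteq W$ is the set of members of $\Theta$ that are true in $\M$ at some point of $F$.

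\begin{lemma}\label{L:criterion}
Let $L$ be a logic, and let $\neg\theta_k\in L$ for all $k\geq2$. Suppose that for every $k\geq 2$ and every finite $\Theta$ closed under subformulas there are a model $\M$, a prefix $(Y,R_Y,F)$ and distinct $y_1,\ldots,y_k\in Y$ such that:
\begin{enumerate}
\item[(i)] $\theta_k$ is true at some point of a model $\N$ obtained by attaching the prefix and extending the valuation of $\M$;
\item[(ii)] if $i<l$, $y\neq y_i$ and $yR_Yy_i$, then $yR_Yy_l$;
\item[(iii)] for every $i$ one can delete $y_i$ from the prefix, and replace each remaining $F(y)$ by a set $F_i(y)$ with the same content, so that attaching the new prefix gives a frame $\mathcal{F}_i$ validating $L$.
\end{enumerate}
Then $L$ is not finitely axiomatizable.
\end{lemma}
\begin{proof}
Suppose that it is. Then there is a finite set of axioms in $L$ from whose substitution instances every member of $L$ can be derived by modus ponens and necessitation. Let each axiom have at most $n$ subformulas, and take $k>2^n$. Fix a derivation of $\neg\theta_k$, and let $\Theta$ consist of the subformulas of its lines. We show that every line is true throughout $\N$, which contradicts (i). The rules preserve this property, so it suffices to consider a line $\sigma(\phi)$, where $\phi$ is an axiom and $\sigma$ is a substitution.

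Since $k>2^n$, there are $i<l$ such that $y_i$ and $y_l$ agree in $\N$ on $\sigma(\psi)$ for every subformula $\psi$ of $\phi$. Define a model $\N_i$ on $\mathcal{F}_i$ by making a variable $p$ true at $x$ iff $\N,x\models\sigma(p)$.

\textit{Claim}. For every subformula $\psi$ of $\phi$ and every $x\neq y_i$, we have $\N_i,x\models\psi$ iff $\N,x\models\sigma(\psi)$.

We argue by induction on $\psi$. The cases of variables and Boolean connectives are clear. So are the modal cases for a point of $\M$, which has the same successors in both models. Let $x\in Y$. If $\psi=\Dh\xi$, then $\sigma(\xi)\in\Theta$. Hence $\sigma(\xi)$ is true somewhere in $F(x)$ iff it is true somewhere in $F_i(x)$, and IH applies. If $\psi=\Dv\xi$, the only successor of $x$ that can be missing in $\N_i$ is $y_i$. In that case $x$ sees $y_l$ by (ii), and $y_l$ agrees with $y_i$ on $\sigma(\xi)$. This proves the Claim.

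Since $\mathcal{F}_i$ validates $\phi$, the formula $\sigma(\phi)$ is true in $\N$ at all points other than $y_i$. It is true at $y_i$ as well, because it is true at $y_l$.
\end{proof}

In both applications we use the abbreviation
\[
C[\phi_0,\ldots,\phi_k]:=\phi_0\wedge\Dv(\phi_1\wedge\Dv(\phi_2\wedge\ldots\wedge\Dv\phi_k)\ldots).
\]

\subsection{Noetherian time}\label{sub:noeth}
\begin{proposition}\label{P:noeth}
If $L_h\in\{\GL,\Grz\}$ and $L_v$ is not Noetherian, then $L:=(L_h\times L_v)^e$ is not finitely axiomatizable.
\end{proposition}
\begin{proof}
Take variables $q,c_1,\ldots,c_k$, and call $1,\ldots,k$ \textit{colours}. Put $\rho:=C[\top,c_1,\ldots,c_{k-1},c_k\wedge q]$ and
\[
\theta_k:=\neg q\wedge\Bv^+\bigwedge_{j=1}^k\bigl(\Dv c_j\wedge(c_j\to\Bh c_j)\bigr)\wedge\Bh^+\Bv^+\bigl(\neg q\to\Dh(q\wedge\neg\rho)\bigr).
\]

\textit{Step 1}. We show that $\neg\theta_k\in L$. Suppose that $(t_0,x_0)\models\theta_k$ on an e-frame for $(L_h,L_v)$. By the second conjunct, the fibre at $t_0$ contains a sequence $x_0,x_1,\ldots$ in which each point sees the next, and $x_n$ satisfies $c_j$ whenever $n\geq1$ and $n\equiv j\pmod k$. The point $x_n$ continues to satisfy $c_j$ at all later moments.

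Assume that $t_n$ equals or follows $t_0$, and that $q$ is false at $(t_n,x_{nk})$. This holds for $n=0$. The third conjunct yields a successor $t_{n+1}$ of $t_n$ with $(t_{n+1},x_{nk})\models q\wedge\neg\rho$. In particular, $t_{n+1}\neq t_n$. The points $x_{nk+1},\ldots,x_{nk+k}$ satisfy $c_1,\ldots,c_k$ at $t_{n+1}$, so the failure of $\rho$ means that $q$ is false at $(t_{n+1},x_{(n+1)k})$. The resulting sequence $t_0,t_1,\ldots$ shows that time is not Noetherian, a contradiction.

\textit{Step 2}. Given $\Theta$, we define $\M$. Let $m:=k(k|\Theta|+1)$. The moments are the integers $-m,\ldots,m$, ordered by $<$ for $\GL$ and by $\leq$ for $\Grz$. All fibres are equal. They consist of the pairs $(a,j)$, where the \textit{level} $a$ ranges over $-m,\ldots,m$ and $j$ is a colour with $j\not\equiv|a|\pmod k$. The pair $(a,j)$ sees $(b,l)$ iff $a\leq b$. Thus every level is a cluster lacking exactly one colour. At the point $(t,a,j)$ we make $c_j$ true and the other $c_l$ false, and we make $q$ true iff $a\leq t$.

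Every point $(a,a,j)$ satisfies $q\wedge\neg\rho$. Indeed, a path witnessing $\rho$ there would end at a level $\leq a$. It would therefore stay within level $a$, and yet contain all the colours. It follows that $\neg q\to\Dh(q\wedge\neg\rho)$ is true throughout $\M$.

For $1\leq n\leq m$, let $F_n^j$ be the set of all points $(t,a,j)$ with $|a|\leq n$. The set of pairs $(j,\psi)$ such that $\psi$ is in the content of $F_n^j$ increases with $n$, and has at most $k|\Theta|$ elements. Divide $\{1,\ldots,m\}$ into $k|\Theta|+1$ intervals of length $k$. On one of them, say $I$, this set is constant.

\textit{Step 3}. We verify the conditions of Lemma \ref{L:criterion}. Fix $n_0\in I$. Let $Y:=\{y_1,\ldots,y_k\}$, $R_Y:=Y\times Y$ and $F(y_j):=F_{n_0}^j$, and let $c_j$ be the only variable true at $y_j$. Each $F(y_j)$ contains $(0,0,j)$ or $(1,1,j)$. So $\theta_k$ is true at $y_1$, which gives (i). Condition (ii) is trivial.

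For (iii), choose $n\in I$ with $n\equiv i\pmod k$, and put $F_i(y_j):=F_n^j$ for $j\neq i$. Consider first the version of $\mathcal{F}_i$ without horizontal loops. It is finite, its $R_h$ is a strict partial order, and its $R_v$ is a weakly connected preorder. Conditions \eqref{c1} and \eqref{c2} hold at the old points, which form an e-frame. To check them at the new points, let $y_j\Rh(t,a,j)$ and let $l\neq i$. The levels $n$ and $-n$ lack only the colour $i$. Hence both $(t,n,l)$ and $(t,-n,l)$ are horizontal successors of $y_l$, and
\[
(t,-n,l)\Rv(t,a,j)\Rv(t,n,l).
\]
This gives both conditions. By Proposition \ref{P:finite}, $\mathcal{F}_i$ validates $(L_h\times\mathsf{S4.3})^e$, which contains $L$.
\end{proof}

\subsection{Linear time}\label{sub:linear}
Now let $L_h$ be linear and let $L_v$ be arbitrary. A \textit{grid} is a model on an e-frame whose time is a finite linear order, and whose fibres are suborders of one finite linear order. Each of the two orders is taken to be reflexive or strict, according as the corresponding component is reflexive or not. Thus the frame of a grid is an e-frame for $(L_h,L_v)$. We refer to the moments as \textit{rows}. A \textit{column} is the set of all points with a given second coordinate; it is \textit{present} in some final segment of the rows. Note that a point sees nothing in the columns below its own.

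We use variables $e_0,\ldots,e_k$, and allow at most one of them to occur in any given column. If $e_j$ is true at some point of a column, then the column has the \textit{colour} $j$. A set of points at which no variable is true is \textit{blank}. The \textit{word} of a grid lists the colours of the coloured columns present in its first row, from the lowest to the highest.

Fix a finite $\Theta$, and let $d$ bound the modal depth of its members. A grid is \textit{padded} iff its top $d+1$ columns are blank and present in all rows, and its last $d+1$ rows are blank and contain all columns.

\begin{lemma}\label{L:padding}
The content of a coloured column of a padded grid does not change if we add blank rows, containing all columns, at the end. Nor does it change if we add blank columns, present in all rows, at the top.
\end{lemma}
The proof is given in Appendix \ref{A:padding}. The next lemma is the heart of the argument. It hides from a column the position that it occupies in the first row.

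\begin{lemma}\label{L:word}
Every finite sequence $w_1\ldots w_N$ of colours from $\{1,\ldots,k\}$ is the word of a grid in which any two columns that are present in the first row and have the same colour have the same content.
\end{lemma}
\begin{proof}
A \textit{$j$-grid} is a padded grid whose lowest column has the colour $j$ and is present in all rows. By the content of a $j$-grid we mean the content of this column. Clearly, $j$-grids exist for every $j$.

Given a padded grid $B$ and a $j$-grid $A$, we define a grid $B\star A$. Its rows are those of $B$ followed by those of $A$. Its columns are those of $A$, with those of $B$ placed above them. In the rows of $B$, we copy $B$; of the columns of $A$ only the lowest is present there, and it is blank there. In the rows of $A$, we copy $A$; all columns of $B$ are present there, and they are blank there. Then $B\star A$ is a $j$-grid, and its word is $j$ followed by the word of $B$. Moreover:
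\begin{enumerate}
\item[(a)] The content of $B\star A$ includes that of $A$. Indeed, the rows of $A$ form a generated submodel of $B\star A$. This submodel is $A$ with blank columns added at the top, so Lemma \ref{L:padding} applies.
\item[(b)] Every coloured column of $B$ has the same content in $B\star A$ as in $B$. Indeed, the columns of $B$ form a generated submodel of $B\star A$. This submodel is $B$ with blank rows added at the end, so Lemma \ref{L:padding} applies again.
\end{enumerate}

We now keep a $j$-grid $A_j$ for each $1\leq j\leq k$, chosen arbitrarily at first, and update these grids in rounds. A round begins with an entirely blank padded grid $B$. For $a=N,N-1,\ldots,1$, we first replace $B$ by $B\star A_{w_a}$, and then replace $A_{w_a}$ by the new $B$. At the end of the round, $B$ has the word $w_1\ldots w_N$.

By (a), the contents of the grids $A_j$ never shrink. They can grow at most $k|\Theta|$ times in total, so there is a round in which none of them grows. Consider the grid $B$ at the end of this round. The column responsible for the letter $w_a$ had the content of $A_{w_a}$ when it was added, and it keeps this content by (b). So its content depends only on its colour.
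\end{proof}

\begin{proposition}\label{P:linear}
Let $L$ be a logic that contains $(\mathsf{K4.3}\times\Kf)^e$ and is valid on the frames of all grids. Then $L$ is not finitely axiomatizable. In particular, this holds for $(L_h\times L_v)^e$ whenever $L_h$ is linear.
\end{proposition}
\begin{proof}
Put
\[
\theta_k:=C[\Dh e_0,\ldots,\Dh e_k]\wedge\Bh\Bigl(\bigvee_{j=0}^k\Dv^+e_j\to\neg C[\Dh^+e_0,\ldots,\Dh^+e_k]\Bigr).
\]

\textit{Step 1}. We show that $\neg\theta_k\in L$. Suppose that $(t,x_0)\models\theta_k$ on an e-frame for $(\mathsf{K4.3},\Kf)$. Then there are points $x_0R_tx_1R_t\ldots R_tx_k$, and successors $t_0,\ldots,t_k$ of $t$, such that $(t_j,x_j)\models e_j$ for all $j$. By weak connectedness and transitivity, some $t_j$ equals or sees each of $t_0,\ldots,t_k$. Then $(t_j,x_0)$ satisfies both $\Dv^+e_j$ and $C[\Dh^+e_0,\ldots,\Dh^+e_k]$, contrary to the second conjunct.

\textit{Step 2}. Given $\Theta$, we define $\M$. Let $w$ be the concatenation of the pairs $(j+1,j)$ for $j=1,\ldots,k-1$:
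\[
w=(2,1,\ 3,2,\ \ldots,\ k,k-1).
\]
A strictly increasing subsequence of $w$ takes at most one letter from each pair, so $(1,\ldots,k)$ is not a subsequence of $w$. However, it becomes one if any letter $i$ is omitted: take $j$ from the $j$-th pair for $j<i$, and $j+1$ from the $j$-th pair for $j\geq i$.

Let $B$ be the grid that Lemma \ref{L:word} gives for $w$. To obtain $\M$, add a new lowest column $U$, present in all rows, with $e_0$ true in the first row only. This does not change the contents of the columns of $B$.

\textit{Step 3}. We verify the conditions of Lemma \ref{L:criterion}. Let $Y:=\{y_0,\ldots,y_k\}$ be blank and linearly ordered by the indices, reflexively iff $L_v$ is reflexive. Put $F(y_0):=U$. For $j\geq1$, let $F(y_j)$ be any column of colour $j$ that is present in the first row. Condition (ii) is clear.

For (i), the first conjunct of $\theta_k$ is true at $y_0$. It remains to check the implication in the second conjunct at the horizontal successors of $y_0$. At $y_0$ itself, the antecedent is false. At the first point of $U$, the consequent is true because $(1,\ldots,k)$ is not a subsequence of $w$. At the later points of $U$, the consequent is true because $\Dh^+e_0$ fails.

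For (iii), let $1\leq i\leq k$. Choose columns present in the first row whose colours, read upwards, are $1,\ldots,i-1,i+1,\ldots,k$. Let $F_i(y_j)$ be the chosen column of colour $j$, and let $F_i(y_0):=U$. By Lemma \ref{L:word}, the contents are preserved. The frame $\mathcal{F}_i$ is the frame of $\M$ with one more row in front. So it is the frame of a grid, and it validates $L$.
\end{proof}

The classification now follows.

\begin{theorem}\label{T:main}
Let $L_h$ and $L_v$ be standard logics. Then:
\begin{enumerate}
\item $(L_h\times L_v)^e$ is finitely axiomatizable iff either $L_h\in\{\Kf,\Sf\}$, or $L_h\in\{\GL,\Grz\}$ and $L_v$ is Noetherian.
\item $(L_h\times L_v)^e=[L_h,L_v]^e$ iff either $L_h\in\{\Kf,\Sf\}$, or $L_h=\GL$ and $L_v$ is Noetherian.
\item If $L_v$ is Noetherian, then $(\Grz\times L_v)^e$ is axiomatized over $[\Grz,L_v]^e$ by \eqref{A}.
\end{enumerate}
\end{theorem}
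\begin{proof}
Part 1 follows from Theorem \ref{T:positive} and Propositions \ref{P:noeth} and \ref{P:linear}. Part 3 is contained in Theorem \ref{T:positive}. Part 2 follows from Part 1, Theorem \ref{T:positive} and Lemma \ref{L:A}, since every commutator is finitely axiomatized.
\end{proof}

\section{Conclusion, discussion, and future work}\label{S:conclusion}
Theorem \ref{T:main} decides finite axiomatizability, and the completeness of the commutator, for every pair of standard logics. Its proof isolates two obstacles. Over Noetherian time, an infinite vertical chain can supply an endless sequence of demands on the future, and no finite set of axioms recognizes all such chains. Over linear time, the points of one fibre must agree on the order of their future events, and the agreement of any fixed number of them is not enough. When neither obstacle is present, the method of choice functions gives completeness.

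Our results also apply to many of the decidable logics of \cite{gkwz06}, which are defined over finite time. Theorem \ref{T:positive} axiomatizes the logics of finite partial orders, strict or reflexive, with fibres for a Noetherian $L_v$. Proposition \ref{P:linear} shows that the logics of finite linear orders, strict or reflexive, are not finitely axiomatizable for any standard $L_v$.

Two questions remain. First, Proposition \ref{P:noeth} concerns arbitrary Noetherian time, and the e-frames built in Proposition \ref{P:finite} may branch infinitely. We therefore do not know whether the logic of \textit{finite} branching time with arbitrary transitive fibres is finitely axiomatizable. Second, it would be useful to have transparent infinite axiomatizations in the negative cases. The formulas $\neg\theta_k$ indicate what such systems would have to contain.

\appendix
\section{Proof of Lemma \ref{L:padding}}\label{A:padding}
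Let $G'$ result from a padded grid $G$ by adding blank rows at the end. The \textit{tail} of $G$ consists of its last $d+1$ rows, and the tail of $G'$ consists of these rows and the added ones. For $n\leq d$, a row of one grid \textit{$n$-matches} a row of the other iff one of the following holds:
\begin{itemize}
\item they are the same row, and it lies outside the tails;
\item both lie in the tails, and the numbers of rows following them are equal or are both at least $n$.
\end{itemize}

\textit{Claim}. Points that lie in the same column and in $n$-matching rows agree on all formulas of modal depth at most $n$.

We argue by induction on the formula. Matching rows have the same columns and the same valuation, and $(n+1)$-matching rows are $n$-matching. So the only case to check is that of $\Dh$ with a witness in a strictly later row. Let $t$ and $t'$ be $(n+1)$-matching, and let $t_1$ follow $t$. We need a row that follows $t'$ and $n$-matches $t_1$. If $t_1$ is outside the tail, we take $t_1$ itself. Otherwise, let $c$ be the number of rows following $t_1$. In the tail of the other grid, take the row that is followed by exactly $\min(c,n)$ rows. It $n$-matches $t_1$. It also follows $t'$, because $t'$ is outside the tail, or is followed by more than $c$ rows, or is followed by more than $n$ rows. This proves the Claim.

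Every row of either grid $d$-matches a row of the other, so each column has the same content in $G$ and in $G'$.

For added columns, interchange the roles of rows and columns. The tails now consist of the top $d+1$ columns and the added ones. These are blank and present in every row, so the same induction applies. A coloured column lies outside the tails, and therefore $d$-matches itself.\qed
\end{document}
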